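\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ho}{H^{\circ}}
\newcommand{\es}{\varnothing}

\title{Wilf classes of binary tree patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two contiguous binary tree patterns are \emph{Wilf-equivalent} if, in every size, equally many binary trees avoid each of them. The number $w_n$ of Wilf classes of patterns with $n$ internal vertices has been computed for small $n$, but its rate of growth has not been known.

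We prove that $w_n=4^{n-o(n)}$, so the classes have the same exponential growth rate as the patterns themselves. We also prove that, for every $\varepsilon>0$ and large $n$, a proportion at least $1/2-\varepsilon$ of the patterns lie in exponentially large classes.

Both arguments cut a tree at places where copies of the pattern cannot interact. For the lower bound, we then follow the resulting generating functions along a real algebraic curve to a second expansion, in which a word stored in the pattern can be read letter by letter.
\end{abstract}

\section{Introduction}

Every notion of pattern containment gives rise to a classification problem, in which two patterns are identified when the structures avoiding them have the same enumeration. The resulting classes are called \emph{Wilf classes}, and the first thing to ask is how many there are. Following Albert, Jel\'inek and Opler~\cite{AJO}, we speak of a \emph{Wilf collapse} when the ratio of classes to patterns tends to zero, and of an \emph{exponential Wilf collapse} when it does so exponentially fast.

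We study this question for contiguous patterns in binary trees, whose classification was begun by Rowland~\cite{Rowland}. Let $w_n$ be the number of Wilf classes of patterns with $n$ internal vertices. The values $w_1,\dots,w_7$ are
\[
1,\ 1,\ 2,\ 3,\ 7,\ 15,\ 43.
\]
The last is due to Cherkasov and Piontkovski~\cite{CP}, who also obtained lower bounds and conjectural values for the next four terms (see OEIS A161746). Their motivation was algebraic: $w_n$ is the number of distinct generating series of non-symmetric operads with one binary generator and one monomial relation of arity $n+1$. We know of no earlier asymptotic result beyond the fact that left--right reflection reduces the Catalan number $c_n$ by a factor of about two.

The neighbouring theories all suggest a collapse. The class of a word, regarded as a forbidden factor, is determined by its self-overlaps, and Guibas and Odlyzko~\cite{GO} showed that these can occur in only $\exp(\Theta(\log^2n))$ ways. Non-contiguous binary tree patterns form a single class in each size~\cite{DPTW}. Under the containment order studied by Albert and Bouvel~\cite{AB}, Catalan structures of size $n$ form $O(2.5^n)$ classes. In~\cite{AJO}, an exponential collapse is established for a large family of permutation classes.

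Contiguous tree patterns turn out to behave differently. Our results are the following.
\begin{itemize}
\item The sequence $w_n^{1/n}$ converges to $4$. In particular, there is no exponential Wilf collapse. See Theorem~\ref{thm-many}.
\item Nevertheless, for every $\varepsilon>0$ and large $n$, at least $(1/2-\varepsilon)c_n$ patterns belong to classes of exponential size. Hence $w_n\le(1/4+o(1))c_n$. See Theorem~\ref{thm-large}.
\end{itemize}

Our starting point is the method of~\cite{AJO}. There a pattern is written as a word, and its generating function is shown to factor at places that no embedding can straddle. The factors can then be rearranged, and a random pattern is shown to offer many such rearrangements. We identify the corresponding places in a binary tree, and the second result follows by the same scheme. (Replacing small limbs of a random tree while preserving an invariant is an older idea, going back to Schwenk~\cite{Schwenk}.) For the first result we use the factorisation in the opposite direction. It seals off almost the whole pattern in a single factor, which equivalent patterns must share. We store a word in that factor and prove that rearranging the word always changes it.

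Our aim is to determine the exponential growth rate, and we do not optimise the error term. The results leave open whether $w_n=o(c_n)$.

Section~\ref{sec-basic} fixes the notation and describes trees as words. Section~\ref{sec-cuts} develops the cutting arguments and applies them to random trees. The two theorems are proved in Section~\ref{sec-count}, and Section~\ref{sec-end} discusses what remains open.

\section{Basic definitions}\label{sec-basic}

We record a binary tree by its internal vertices. Thus a \emph{tree} is a finite, possibly empty, set of words over $\{L,R\}$ that is closed under taking prefixes. Its elements are its \emph{vertices}, and the empty word $\epsilon$ is the root. The \emph{size} $|S|$ of a tree $S$ is its cardinality, and there are $c_n=\frac1{n+1}\binom{2n}{n}$ trees of size $n$. The \emph{subtree} of $S$ at $v$ is $\{u: vu\in S\}$.

A \emph{pattern} is a nonempty tree $T$. The tree $S$ has a \emph{copy} of $T$ at $v$ if $vT\subseteq S$, and $S$ \emph{avoids} $T$ if it has no copy. This is the notion of~\cite{Rowland}, where a tree of size $n$ is said to have $n+1$ leaves. We write
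\[
f_T(x)=\sum_{S\text{ avoids }T}x^{|S|}.
\]

\begin{definition}
The patterns $T$ and $T'$ are \emph{Wilf-equivalent}, written $T\equiv T'$, if $f_T=f_{T'}$. The number of equivalence classes among the patterns of size $n$ is denoted $w_n$.
\end{definition}

A tree can also be read as a word whose letters are trees. The \emph{spine} of $S$ consists of its vertices of the form $L^j$, and their number $\ell$ is the \emph{width} $\wdt(S)$. The $j$-th \emph{leg} $S_j$ is the subtree at $L^jR$, so $S_j=\es$ for $j\ge\ell$. We write $S=(S_0,\dots,S_{\ell-1})$, and note that every finite sequence of trees arises exactly once in this way.

Accordingly, the vertex $L^{j_1}RL^{j_2}R\cdots RL^{j_d}$ is given the \emph{address} $(j_1,\dots,j_d)$ and the \emph{depth} $d$. We identify vertices with their addresses and concatenate addresses freely. For instance, $(j,u)$ is the vertex $u$ of the $j$-th leg, and $1^g$ stands for $g$ consecutive entries equal to~$1$.

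\begin{observation}\label{obs-prefix}
The prefixes of the vertex $(j_1,\dots,j_d)$ are the vertices $(j_1,\dots,j_{i-1},j)$ with $1\le i\le d$ and $0\le j\le j_i$.
\end{observation}

\section{A digression on cuts}\label{sec-cuts}

Fix a pattern $T$ and put $f=f_T$. For a tree $D$, define
\[
\pi(D)=\frac1f\sum_{\substack{S\text{ avoids }T\\ D\subseteq S}}x^{|S|}.
\]
Up to normalisation, these are the weights used in Rowland's algorithm~\cite{Rowland}. Note that $\pi(\es)=1$, and that the lowest term of $\pi(D)$ is $x^{|D|}$ whenever $D$ avoids~$T$. The next proposition is our counterpart of the incompatible factorisations of~\cite{AJO}.

\begin{proposition}\label{pro-factor}
Let $D$ be a tree and let $w\notin D$ be a child of a vertex of $D$. If no nonempty suffix of $w$ belongs to $T$, then $\pi(D\cup wB)=\pi(D)\pi(B)$ for every tree~$B$.
\end{proposition}

\begin{proof}
Split a tree $S\supseteq D$ into its subtree $S''$ at $w$ and the remainder $S'$. A copy of $T$ that lies in neither part is rooted at a proper prefix of $w$ and contains $w$. This would put a nonempty suffix of $w$ in $T$. So $S$ avoids $T$ exactly when both parts do. If $P$ is the generating function of the possible trees $S'$, then $f\pi(D\cup wB)=P\cdot f\pi(B)$ and $f\pi(D)=P\cdot f$.
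\end{proof}

A similar condition allows us to rearrange the pattern itself.

\begin{definition}
A vertex $w\ne\epsilon$ of $T$ is \emph{isolated} in $T$ if no proper nonempty suffix of $w$ is a vertex of $T$, and $w$ is not a proper suffix of a vertex of~$T$.
\end{definition}

\begin{proposition}\label{pro-swap}
Let $z_1,\dots,z_r$ be vertices of $T$, none a prefix of another, and let $T'$ be obtained from $T$ by permuting the subtrees at these vertices. If every $z_i$ is isolated in both $T$ and $T'$, then $T\equiv T'$.
\end{proposition}

\begin{proof}
We count marked copies, as in the cluster method~\cite{GJ}. Consider a tree $S$ with distinct marked vertices $v_1,\dots,v_p$, each carrying a designated copy of $T$ or of $T'$. Suppose that $v=v_j$ carries $T$. Permute the subtrees of $S$ at $vz_1,\dots,vz_r$, together with any marks in them, so that $v$ now carries~$T'$.

Let $v'$ be another mark. If $v'$ lies in a permuted subtree, its copy moves with it. Otherwise its copy contains no $vz_i$. Indeed, if it did, then $v'$ would be a proper prefix of $vz_i$ other than $v$, and $z_i$ would fail to be isolated in $T$ or in $T'$. Thus all the other designated copies survive. The same argument applies to the inverse operation, so we have a size-preserving bijection.

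Converting the marks one at a time shows that, for all $n$ and $p$, there are as many trees of size $n$ with $p$ marked copies of $T$ as with $p$ marked copies of $T'$. Inclusion--exclusion gives $T\equiv T'$.
\end{proof}

\subsection{Isolated vertices in a random tree}

Let $\mathcal G$ be the random tree in which the root is present, and each child of a present vertex is present independently with probability $1/2$. We use the following law of large numbers.

\begin{fact}[Aldous~\cite{Aldous}; see also Janson~\cite{Janson}]\label{fact-fringe}
Let $\mathcal F$ be any set of trees. In a uniformly random tree of size $n$, the proportion of vertices whose subtree belongs to $\mathcal F$ converges in probability to $\mathbb P(\mathcal G\in\mathcal F)$.
\end{fact}

For $k\ge1$, a \emph{$k$-repeat} in $T$ is a pair of words $(v,u)$ such that $v\neq\epsilon$, the word $u$ ends in $R^k$, and both $u$ and $vu$ belong to~$T$.

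\begin{lemma}\label{lem-repeat}
The expected number of $k$-repeats in a uniformly random tree $T$ of size $n$ is $O(k4^{-k}n+1)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $C(x)=\sum c_nx^n$. We use the standard expansions of $C^b$ and $C^b/\sqrt{1-4x}$; see~\cite{FS}. Let $d$ denote the length of the word $u$.

Suppose first that $v$ is not a prefix of $u$. The $p=d+1$ prefixes of $u$ form a path, from which $p+1$ subtrees hang, and one of these has a marked copy of the same path. For a given $u$, the number of pairs $(T,v)$ is therefore
\[
[x^n]\,\frac{(p+1)x^{2p}C^{2p+1}}{\sqrt{1-4x}}=(p+1)\binom{2n-2p+1}{n-2p}=O(p4^{-p}nc_n).
\]
There are $2^{d-k}$ choices for $u$, and summing over $d\ge k$ gives a contribution $O(k4^{-k}n)$.

Now suppose that $v$ is a prefix of $u$, of length $j$. Let $e$ be the length of the longest common prefix of $u$ and $vu$, so $1\le j\le e\le d$. The first $j$ letters of $u$ determine its first $e$ letters, so there are at most $2^{d-e+j}$ choices for $u$. The prefixes of $u$ and $vu$ form a tree $Q$ of size $p=2d+j-e+1$, and
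\[
\mathbb P(Q\subseteq T)=\frac{[x^{n-p}]C^{p+1}}{c_n}=(p+1)\binom{2n-p}{n}\Big/\binom{2n}{n}\le(p+1)2^{-p}.
\]
Each triple $(d,j,e)$ thus contributes at most $(d+1)2^{-d}$, and the total is $O(1)$.
\end{proof}

\begin{proposition}\label{pro-sites}
For every $\varepsilon>0$ there are $k\geq 1$ and $\delta>0$ such that, for large $n$, all but $\varepsilon c_n$ trees $T$ of size $n$ have the following property. Among the vertices that end in $R^k$ and occur as neither $u$ nor $vu$ in a $k$-repeat, at least $\delta n$ have subtree $\{\epsilon\}$ and at least $\delta n$ have subtree $\{\epsilon,L\}$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact-fringe}, the numbers of vertices ending in $R^k$ with these two subtrees, divided by $2^{-k}n$, converge in probability to $1/4$ and $1/16$. By Lemma~\ref{lem-repeat} and Markov's inequality, there are at most $2^{-k}n/100$ $k$-repeats, except with probability $O(k2^{-k})+o(1)$. Each repeat excludes two vertices. Take $k$ large and $\delta=2^{-k}/32$.
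\end{proof}

\section{Counting Wilf classes}\label{sec-count}

Both theorems concern patterns whose root has an empty branch, since this is what makes cuts possible. They use the cuts in different ways:
\begin{itemize}
\item In a typical such pattern there are many cuts, and exchanging the pieces below them produces a large class.
\item In a suitably constructed pattern, one cut separates almost all the vertices from the root, and the class retains almost all the information about the piece below it.
\end{itemize}

\subsection{Large classes}

\begin{theorem}\label{thm-large}
For every $\varepsilon>0$ there is a $\delta>0$ such that, for large $n$, at least $(1/2-\varepsilon)c_n$ patterns of size $n$ lie in Wilf classes with at least $2^{\delta n}$ members. Consequently, $w_n\le(1/4+o(1))c_n$.
\end{theorem}

\begin{proof}
There are $c_{n-1}\sim c_n/4$ patterns $T$ of size $n$ with $R\notin T$. Take one with the property of Proposition~\ref{pro-sites}, applied with $\varepsilon/3$, and let $z$ be one of the vertices found there. A nonempty suffix of $z$ is either a power of $R$, which is not in $T$, or ends in $R^k$. Since $z$ takes part in no $k$-repeat, it is isolated.

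Choose $\lceil\delta n\rceil$ disjoint pairs of these vertices, each with one subtree $\{\epsilon\}$ and one subtree $\{\epsilon,L\}$. Exchange the two subtrees in any subset of the pairs. This does not change the set of vertices ending in $R$, so the chosen vertices remain isolated. By Proposition~\ref{pro-swap}, we obtain at least $2^{\delta n}$ equivalent patterns. Reflection deals with the patterns having $L\notin T$, and the first statement follows.

The patterns containing both $L$ and $R$ number $(1/2+o(1))c_n$, and all but $o(c_n)$ of them differ from their reflections. They therefore form at most $(1/4+o(1))c_n$ classes. The remaining patterns form at most $(\varepsilon+2^{-\delta n})c_n$ classes, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Many classes}

The rest of this section is devoted to our main result.

\begin{theorem}\label{thm-many}
We have $\lim_{n\to\infty}w_n^{1/n}=4$.
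\end{theorem}

The proof has several stages, so we first describe its shape. We use patterns with a long spine and only one nonempty leg. Below a cut in this leg we place a tree $B$, the \emph{body}, which encodes a word. Proposition~\ref{pro-factor} will show that equivalent patterns have the same series $\pi(B)$.

It is hard to read the word from the expansion of $\pi(B)$ at $x=0$. However, all our series are algebraic, so an identity between them persists on every branch to which they can be continued. We find a branch on which $xf\to\infty$. There $\pi$ behaves like a probability distribution in which each vertex near the root is very unlikely to be absent. Successive letters of the word then contribute at widely separated orders of magnitude, and the first letter at which two words differ cannot be cancelled.

We begin with the patterns in general form. Let $N\ge1$, and call a tree \emph{short} if all the entries of its addresses are less than $N$. Let $H$ be a nonempty short tree, and let
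\[
T=(\es,H,\es,\dots,\es)\qquad\text{have width }N+1.
\]
Every short tree avoids $T$. In a tree of width $\ell$, call the $j$-th leg \emph{guarded} if $1\le j\le\ell-N$. A tree $S$ avoids $T$ if and only if all its legs avoid $T$ and $H\not\subseteq S_j$ for every guarded leg $S_j$. Put
\[
\lambda=xf,\qquad \eta=\pi(H),\qquad q=1-\eta,\qquad \xi=\lambda q.
\]
Summing over the width gives
\begin{equation}\label{eq-spine}
f\pi(D)=\sum_{\ell\ge\wdt(D)}\lambda^\ell\prod_{j=0}^{\ell-1}\pi_{j,\ell}(D),
\end{equation}
where $\pi_{j,\ell}(D)=\pi(D_j)-\pi(D_j\cup H)$ if $1\le j\le\ell-N$, and $\pi_{j,\ell}(D)=\pi(D_j)$ otherwise. The case $D=\es$ reads
\begin{equation}\label{eq-f}
f=1+\lambda+\dots+\lambda^{N-1}+\frac{\lambda^N}{1-\xi}.
\end{equation}
For short $D$, define
\[
a(D)=\lambda\Bigl(1-\frac{\pi(D\cup H)}{\pi(D)}\Bigr),\qquad U(D)=\sum_{i\ge1}a(D_1)a(D_2)\cdots a(D_i).
\]
Then \eqref{eq-spine} becomes
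\begin{equation}\label{eq-U}
f\pi(D)=\Bigl(\prod_j\pi(D_j)\Bigr)\Bigl(\sum_{\ell=\wdt(D)}^N\lambda^\ell+\lambda^NU(D)\Bigr).
\end{equation}
Since $a(\es)=\xi$, each infinite sum here ends in a geometric series with ratio $\xi$, and we always regard it as the corresponding rational expression. Finally, put
\[
\Gamma_0=0,\qquad \Gamma_j=\frac{\lambda^{N+1}\xi^{j-1}}{(1-\xi)f}\quad(j\ge1).
\]
Thus $f\Gamma_j$ is the sum of $\lambda^\ell q^{\ell-N-1}$ over the widths $\ell$ for which leg $j$ is guarded.

We now construct the second branch. The \emph{type} of a tree is the set of its vertices that are words of length less than $|T|$, and a tree is \emph{visible} if it equals its type. For each visible tree $\tau$ avoiding $T$, let $y_\tau$ be the generating function of the trees of type $\tau$ that avoid $T$. Removing the root gives a finite system
\begin{equation}\label{eq-system}
y_\es=1,\qquad y_\tau=x\sum y_\sigma y_{\sigma'}\quad(\tau\ne\es).
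\end{equation}
The sum is over the pairs $(\sigma,\sigma')$ that produce type $\tau$ when used as the left and right subtrees of a new root. The implicit function theorem applies at $x=0$, so the $y_\tau$ are convergent and algebraic. The field $\KK\subseteq\RR((x))$ that they generate over $\RR(x)$ contains $f=\sum_\tau y_\tau$, as well as $\pi(D)$ for every visible~$D$.

The field $\KK$ is the function field of a nonsingular projective real curve. The real points of this curve form a disjoint union of circles, along which the elements of $\KK$ are meromorphic. The inclusion $\KK\subseteq\RR((x))$ determines a real point $P_0$ at which $x$ is a local parameter. Leave $P_0$ in the direction $x>0$, and let $I$ be the maximal open arc on which $x$ and all the $y_\tau$ are finite and positive. Let $P_1$ be its other end. As $x$ is negative on the opposite side of $P_0$, we have $P_1\ne P_0$. (Following a positive branch in this way is a device from global bifurcation theory; see Dancer~\cite{Dancer}.)

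At each point of $I$, the numbers $y_\tau/f$ form a probability distribution on types, and $\pi(D)$ is the probability of the event $D\subseteq\tau$.

\begin{lemma}\label{lem-union}
On $I$ we have $0<\xi<1$, and every short visible tree $D$ satisfies
\[
0\le1-\pi(D)\le\frac1f\sum_{(j_1,\dots,j_d)\in D}(1+\lambda)^{d-1}\lambda^{j_d}.
\]
\end{lemma}

\begin{proof}
We have $q\ge y_\es/f>0$, so $\xi>0$. The series $F=f-(1+\lambda+\dots+\lambda^N)$ counts the avoiding trees of width greater than $N$, so it is a sum of some of the $y_\tau$. By \eqref{eq-f}, $F(1-\xi)=\lambda^N\xi$, and hence $\xi<1$. Our geometric series therefore converge on $I$. Also $f\ge\lambda^N/(1-\xi)$, which gives $\Gamma_j\le\lambda$.

If $D\not\subseteq S$, then either $\wdt(S)<\wdt(D)$, or $D_j\not\subseteq S_j$ for some $j<\wdt(S)$. These events depend only on the type of $S$. The first has probability $\sum_{\ell<\wdt(D)}\lambda^\ell/f$. For the second, fix $j$ and sum over widths as in \eqref{eq-spine}. The widths for which leg $j$ is unguarded contribute at most $1-\pi(D_j)$, and the others contribute at most $\Gamma_j(1-\pi(D_j))$. Thus
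\[
1-\pi(D)\le\frac1f\sum_{\ell<\wdt(D)}\lambda^\ell+(1+\lambda)\sum_j\bigl(1-\pi(D_j)\bigr),
\]
and the lemma follows by induction on $|D|$.
\end{proof}

\begin{proposition}\label{pro-pole}
The function $\lambda$ has a pole at $P_1$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is finite at $P_1$. If $f\to\infty$ there, then Lemma~\ref{lem-union} with $D=H$ gives $q\to0$. But then $\xi\to0$ and \eqref{eq-f} shows that $f$ is bounded. So $f$ is finite at $P_1$. The same is then true of every $y_\tau$, and of $x=\lambda/f$, because $f\geq 1$.

On $I$, induction using \eqref{eq-system} gives $y_\tau\ge x^{|\tau|}$. Hence $x(P_1)>0$ would contradict the maximality of $I$, and so $x(P_1)=0$. The system \eqref{eq-system} now forces the $y_\tau$ to have the same values at $P_1$ as at $P_0$. By uniqueness in the implicit function theorem, they are given near $P_1$ by their original power series in $x$. The two points thus define the same valuation of $\KK$, contradicting $P_1\ne P_0$.
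\end{proof}

For nonzero $g\in\KK$, define the rational number $\deg g$ by requiring $|g|=\Theta(\lambda^{\deg g})$ as we approach $P_1$ along $I$, and put $\deg0=-\infty$. Degrees add under multiplication. The degree of a sum is at most the largest degree of a summand, with equality if that largest degree occurs only once.

We can now specify $H$. Fix an integer $s\ge2$, and put $k=c_s$ and $J=s+k$. Let $M=\{u_1,u_2,\dots\}$ be the set of all words of length less than $s$, listed in order of increasing length. It contains every tree of size $s$, and its addresses have all entries less than $s$. Put $G=(s+1)|M|$, and define trees
\[
M_g=\{u_i: i\le1+g/(s+1)\}\quad(0\le g<G),\qquad M_G=M.
\]
The numbers $e(u)=|\{g<G:u\in M_g\}|$, for $u\in M$, are distinct multiples of $s+1$. They will serve as labels for the elements of~$M$.

Let $\Ho$ be the smallest tree containing the following vertices:
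\begin{itemize}
\item $(1,u)$ for all $u\in M$;
\item $(1^g,j,1,u)$ for all $0\le g\le G$, $s\le j<J$ and $u\in M_g$;
\item $(J,0)$.
\end{itemize}
By Observation~\ref{obs-prefix}, the leg $\Ho_0$ is empty. Moreover, $j$ is the only entry of size at least $s$ in an address of the second kind. So, for $0\le g\le G$, $s\le j<J$ and $u\in M$,
\begin{equation}\label{eq-probe}
(1^g,j,1,u)\in\Ho\iff u\in M_g.
\end{equation}

Given any listing $D^{(s)},\dots,D^{(J-1)}$ of the $k$ trees of size $s$, the associated \emph{block} is the smallest tree containing $(1^G,j,1,u)$ for all $s\le j<J$ and $u\in D^{(j)}$. There are $k!$ blocks. Each is a subset of $\Ho$ and has size $b=2G+J+k(s+2)$.

Let $t$ be a large integer. A \emph{body} is a tree $B$ of width $m=3Jt+1$ whose legs $B_{3J},B_{6J},\dots,B_{3Jt}$ are blocks and whose other legs are empty. It is thus a word of $t$ blocks. Choose an integer $p$ with $0\le p<b+6J+3$, and set
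\[
N=3(J+1)t+p,\qquad H=\Ho\cup\{(J,0,u):u\in B\}.
\]
The tree $H$ is short. We denote the resulting pattern $T$ by $T(B)$. Its size is
\begin{equation}\label{eq-size}
n=t(b+6J+3)+|\Ho|+2+p,
\end{equation}
so every sufficiently large $n$ is attained. From now on, $O(1)$ denotes a quantity bounded in terms of $s$ alone, and $t$ is assumed large in comparison with all such quantities.

Let $\Omega$ be the union of $\Ho$, its legs, their legs, and so on. Call a tree \emph{small} if it is a subset of $\Omega$. Small trees are short and visible, have size $O(1)$, and have width at most $J+1$. They include the blocks, and they are closed under taking legs and under union with $\Ho$. None contains the vertex $(J,0,0)=L^JRR$.

Since $T_0$ and $H_0$ are empty, no nonempty suffix of $L^JRR$ belongs to $T$. Writing $\beta=\pi(B)$, we obtain from Proposition~\ref{pro-factor} that
\begin{equation}\label{eq-cut}
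\pi(X\cup H)=\beta\,\pi(X\cup\Ho)\qquad\text{for every small }X.
\end{equation}
This is what confines the influence of the body to a single series.

\begin{proposition}\label{pro-transfer}
Let $B$ and $B'$ be bodies with the same multiset of blocks, and suppose that $T(B)\equiv T(B')$. Then $U(B)=U(B')$, where both sides are computed with respect to the pattern $T(B)$.
\end{proposition}

\begin{proof}
We use primes for the series defined by $T(B')$. The two patterns share $f$ and $\lambda$, and so by \eqref{eq-f} they share $\xi$ and $\eta$.

Suppose that $\beta\equiv\beta'\pmod{x^d}$. We claim that $\pi(X)\equiv\pi'(X)\pmod{x^{d+1}}$ for all small $X$. Assume that these congruences hold modulo $x^i$ for some $i\le d$. By \eqref{eq-cut}, all the factors $\pi_{j,\ell}(X)$ in \eqref{eq-spine} then agree modulo $x^i$. If $X\neq\es$, every term of \eqref{eq-spine} also contains a factor $\lambda$, which is divisible by $x$. So the congruences hold modulo $x^{i+1}$, and the claim follows by induction.

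If $\beta\ne\beta'$, take $d$ to be the order of $\beta-\beta'$. By \eqref{eq-cut},
\[
0=\eta-\eta'=(\beta-\beta')\pi(\Ho)+\beta'\bigl(\pi(\Ho)-\pi'(\Ho)\bigr).
\]
The first term on the right has order $d+|\Ho|$, while the second has order at least $|B'|+d+1$. This is impossible, since $|B'|\ge|\Ho|$. Hence $\beta=\beta'$, and $\pi=\pi'$ on small trees.

By \eqref{eq-cut}, we also have $a=a'$ on small trees. Now compare \eqref{eq-U} for $\beta=\pi(B)$ and for $\beta'=\pi'(B')$. The two products are equal and nonzero, because the multisets of legs agree. The conclusion follows.
\end{proof}

It remains to show that $U(B)\ne U(B')$ whenever $B\ne B'$. We work with the pattern $T(B)$ throughout, and compare degrees.

\begin{lemma}\label{lem-degrees}
Put $\kappa=-\deg\xi$. Then $\kappa=3t+O(1)$, and so $N=(J+1)\kappa+O(1)$. Furthermore,
\[
\deg f=N,\qquad\deg\eta=0,\qquad\deg\Gamma_j=1-(j-1)\kappa\quad(j\ge1),
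\]
and $\deg(1-\pi(X))\le-N+O(1)$ for every small $X$.
\end{lemma}

\begin{proof}
On $I$ we have $f\ge\lambda^N$, so the last statement follows from Lemma~\ref{lem-union}. The vertices of $H$ have depth $O(1)$ and address entries less than $m$. The same lemma therefore gives $\deg q\le m-N+O(1)=-3t+O(1)$. Hence $\xi\to0$ and $\eta\to1$ at $P_1$, and \eqref{eq-f} yields $\deg f=N$.

A tree of width $m-1$ cannot have $B$ as a subset. So on $I$ we have
\[
q=1-\beta\pi(\Ho)\ge1-\beta\ge\lambda^{m-1}/f,
\]
which gives $\deg q\ge-3t+O(1)$. The degree of $\Gamma_j$ is read from its definition.
\end{proof}

The next lemma says that, to first order, each vertex of a small tree makes its own contribution to $1-\pi(X)$. Define these contributions recursively by $\rho((i))=\lambda^i/f$ and
\[
\rho((j,u))=
\begin{cases}
(1+\eta\Gamma_j)\,\rho(u)&\text{if }u\in\Ho,\\
\rho(u)&\text{otherwise.}
\end{cases}
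\]
For $u\in\Omega$ we have $\deg\rho(u)=-N+O(1)$.

\begin{lemma}\label{lem-linear}
For every small $X$,
\[
\deg\Bigl(1-\pi(X)-\sum_{u\in X}\rho(u)\Bigr)\le-2N+O(1).
\]
\end{lemma}

\begin{proof}
Write $g\sim g'$ if $\deg(g-g')\le-N+O(1)$, and $g\approx g'$ if $\deg(g-g')\le-2N+O(1)$. By Lemma~\ref{lem-degrees} and \eqref{eq-cut}, every small $X$ satisfies $\pi(X)\sim1$ and $\pi(X\cup H)\sim\beta\sim\eta$. We can build $X$ one vertex at a time, so it suffices to prove that
\[
\Delta(X,u):=\pi(X)-\pi(X\cup\{u\})\approx\rho(u)
\]
whenever $u\notin X$ and both $X$ and $X\cup\{u\}$ are small trees. We use induction on the depth of $u$, which is bounded.

If $u=(i)$, then $X$ has width $i\le J$, and $\Delta(X,u)$ accounts for the trees of width exactly $i$. Thus $\Delta(X,u)=\lambda^if^{-1}\prod_j\pi(X_j)\approx\rho(u)$.

Let $u=(j,u')$, and put
\[
\Delta'=\Delta(X_j,u'),\qquad\Delta''=\pi(X_j\cup H)-\pi(X_j\cup\{u'\}\cup H).
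\]
By induction, $\Delta'\approx\rho(u')$. If $u'\in\Ho$, then $\Delta''=0$. Otherwise \eqref{eq-cut} and induction give $\Delta''=\beta\Delta(X_j\cup\Ho,u')\approx\eta\rho(u')$.

The instances of \eqref{eq-spine} for $X$ and $X\cup\{u\}$ differ only in the factor for leg $j$. Subtracting them gives
\[
\Delta(X,u)=\Delta'A+(\Delta'-\Delta'')A'.
\]
Here $A$ is the sum of $f^{-1}\lambda^\ell\prod_{i\ne j}\pi_{i,\ell}(X)$ over the widths $\ell\ge\wdt(X)$ for which leg $j$ is unguarded, and $A'$ is the corresponding sum over those for which it is guarded.

In these sums, replace every leg $X_i$ by $\es$ and allow all widths $\ell\ge0$. This turns $A$ into $1-q\Gamma_j$ and $A'$ into $\Gamma_j$. To bound the change, note that the added terms are $\lambda^\ell/f$ with $\ell\le J$, and that only the factors with $i\le J$ are altered, each by an amount $\sim0$. All the factors have degree at most $0$. Also $\deg(\lambda^\ell/f)\le J$ for $\ell\le N+J$, and the later terms form a geometric series with ratio $\xi$. Hence $A\sim1-q\Gamma_j$ and $A'\sim\Gamma_j$. We conclude that
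\[
\Delta(X,u)\approx\rho(u')+\bigl(\eta\rho(u')-\Delta''\bigr)\Gamma_j\approx\rho(u).\qedhere
\]
\end{proof}

We first use this to read a single block.

\begin{lemma}\label{lem-blocks}
Every block $Y$ has $\deg a(Y)=-\kappa$. If $Y$ and $Y'$ are distinct blocks, then $\deg(a(Y)-a(Y'))>-2N$.
\end{lemma}

\begin{proof}
Since $Y\subseteq H$, we have
\[
a(Y)=\lambda\,\frac{q-(1-\pi(Y))}{\pi(Y)},\qquad
a(Y)-a(Y')=\lambda\eta\,\frac{\pi(Y)-\pi(Y')}{\pi(Y)\pi(Y')}.
\]
The first claim follows from Lemma~\ref{lem-degrees}. For the second, it is enough to prove that $\deg(\pi(Y)-\pi(Y'))\ge-2N$.

For $u\in M$, put $\varphi(u)=\rho((1,u))(1+\eta\Gamma_1)^{e(u)}$. By \eqref{eq-probe} and the fact that $(1,u)\in\Ho$,
\[
\rho((1^G,j,1,u))=(1+\eta\Gamma_j)\,\varphi(u)\qquad(s\le j<J).
\]
The factor $1+\eta\Gamma_i$ has degree $1$ if $i=1$ and degree $0$ otherwise. If $u=(j_1,\dots,j_d)\in M$, then $j_d+d\le s$, and so
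\[
-N+e(u)\le\deg\varphi(u)\le-N+e(u)+s.
\]
The labels $e(u)$ are distinct multiples of $s+1$, so the $\varphi(u)$ have distinct degrees. Writing $\varphi(D)=\sum_{u\in D}\varphi(u)$, we deduce that
\[
\deg\bigl(\varphi(D)-\varphi(E)\bigr)=-N+O(1)
\]
for any two distinct trees $D,E$ of size $s$.

Let $Y$ and $Y'$ come from the listings $(D^{(j)})$ and $(E^{(j)})$. The two blocks have the same vertices apart from those of the form $(1^G,j,1,u)$. Moreover, $\sum_j\varphi(D^{(j)})=\sum_j\varphi(E^{(j)})$, since both listings contain the same trees. Therefore
\[
\sum_{u\in Y}\rho(u)-\sum_{u\in Y'}\rho(u)=\eta\sum_{j=s}^{J-1}\Gamma_j\bigl(\varphi(D^{(j)})-\varphi(E^{(j)})\bigr).
\]
A nonzero summand has degree $-N-(j-1)\kappa+O(1)$, so the first nonzero summand determines the degree of the sum. As $j<J$, this degree is at least $-2N+3\kappa-O(1)$. It exceeds the error in Lemma~\ref{lem-linear}, and so it is also the degree of $\pi(Y)-\pi(Y')$.
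\end{proof}

The empty legs between the blocks now allow us to read the whole word.

\begin{proposition}\label{pro-read}
If $B'\ne B$ is another body, then $U(B)\ne U(B')$.
\end{proposition}

\begin{proof}
Put $a_i=a(B_i)$ and $U_i=\sum_{r\ge i}a_ia_{i+1}\cdots a_r$, and define $a_i'$ and $U_i'$ from $B'$ in the same way. Then $U_i=a_i(1+U_{i+1})$, and $U_i=\xi/(1-\xi)$ for $i\ge m$. All the $a_i$ and $a_i'$ have degree $-\kappa$. By downward induction, so do all the $U_i$ and $U_i'$.

Let $i$ be the first index with $B_i\ne B_i'$. Then $U(B)-U(B')=a_1\cdots a_{i-1}(U_i-U_i')$. The next $3J-1$ legs of both bodies are empty, so
\[
U_i-U_i'=(a_i-a_i')(1+U_{i+1})+a_i'\,\xi^{3J-1}\bigl(U_{i+3J}-U'_{i+3J}\bigr).
\]
By Lemma~\ref{lem-blocks}, the first term has degree greater than $-2N$. The second has degree at most $-(3J+1)\kappa$, which is less than $-2N=-(2J+2)\kappa+O(1)$. The two terms cannot cancel.
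\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
Clearly $w_n\le c_n\le4^n$. For the lower bound, fix $s$ and choose $t$ and $p$ to satisfy \eqref{eq-size}. There are $(k!)^t$ bodies and at most $(t+1)^{k!}$ multisets of blocks. By Propositions~\ref{pro-transfer} and~\ref{pro-read}, distinct bodies with the same multiset give inequivalent patterns. Hence $w_n\ge(k!)^t/(t+1)^{k!}$, and
\[
\liminf_{n\to\infty}\frac{\log w_n}{n}\ge\frac{\log k!}{b+6J+3}.
\]
Now let $s\to\infty$. Since $k=c_s$, we have $\log k!=k(s\log4-O(\log s))$. Since $G=O(s2^s)=o(k)$, we have $b+6J+3=k(s+9+o(1))$. The right-hand side therefore tends to $\log4$.
\end{proof}

\section{Concluding remarks}\label{sec-end}

In the language of~\cite{CP}, Theorem~\ref{thm-many} says that the non-symmetric operads with one binary generator and one monomial relation of arity $n$ have $4^{n-o(n)}$ distinct generating series. Both of our theorems also hold for Rowland's enumerating-equivalence, which compares the numbers of trees with each given number of copies. The lower bound carries over because this relation refines Wilf-equivalence, and the proof of Proposition~\ref{pro-swap} already establishes the finer equivalence.

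The method reaches its limit at patterns containing both $L$ and $R$. In such a pattern the last letter of every word is a vertex, so the cuts of Section~\ref{sec-cuts} are unavailable. These patterns make up about half of the total, and by Theorem~\ref{thm-large} they alone decide whether there is a Wilf collapse. We know no local modification that preserves the class of a typical one. We also have not treated trees of higher arity, whose classification was begun in~\cite{GPPT}.

\begin{question}
Is $w_n/c_n$ bounded away from zero? Do $d$-ary tree patterns, for every $d\ge3$, also have the same exponential growth rate as their Wilf classes?
\end{question}

\end{document}
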